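\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pa}{\partial}
\newcommand{\g}{\mathbf{g}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hspace*{\fill}Q.E.D.}

\title{\Large A Short Proof of Shen's Rigidity Theorem\\
for Finsler Manifolds with Constant S-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Z. Shen proved that a compact Finsler manifold with constant S-curvature is Riemannian if its flag curvature is negative, and has vanishing mean Landsberg curvature if its flag curvature is nonpositive. We give a short proof in which the curvature enters only through the Jacobi equation. The main step is to differentiate the definition of the S-curvature along a family of geodesics. The same argument gives Shen's two extensions to complete manifolds.
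\end{abstract}

\section{Introduction}

A Finsler metric has a flag curvature $\K$, which controls how nearby geodesics spread, and several invariants that vanish in the Riemannian case. Three of these come from a single function, the distortion $\tau$. Its gradient in each tangent space is the mean Cartan torsion $\I$. The rates of change of $\tau$ and $\I$ along geodesics are the S-curvature $\Sc$ and the mean Landsberg curvature $\J$. The following theorem of Z. Shen \cite{Sh} ties them to the sign of $\K$.

\begin{thm}\label{main}
Let $F$ be a Finsler metric on a compact manifold $M$ without boundary, of dimension $n\geq 2$. Suppose that $\Sc=(n+1)cF$ with $c$ constant.
\begin{enumerate}
\item[(a)] If $\K<0$, then $F$ is Riemannian.
\item[(b)] If $\K\leq 0$, then $\J=0$, and $\K(P,y)=0$ for $P={\rm span}\{y,\I_y\}$ at every $y$ with $\I_y\neq 0$.
\end{enumerate}
\end{thm}

Shen's plan, which we keep, is to show that $\I$ is a Jacobi field along every geodesic, and then to apply convexity and Deicke's theorem. The difficulty lies in the first step. In \cite{Sh} it rests on two curvature identities quoted from other papers (see \cite{Mo}, \cite{CMS}). They relate the covariant derivatives of $\J$ and of $\Sc$ to traces of the vertical derivative of the Riemann tensor.

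Neither identity is needed. If we differentiate the definition of $\Sc$ along a family of geodesics with variation field $V$, the chain rule gives
\begin{equation}\label{intro}
\la \I,V'\ra+\la A,V\ra={\rm constant}
\end{equation}
for some field $A$ that does not depend on $V$. Differentiating (\ref{intro}) and comparing coefficients gives $\I'=-A$ and $A'=\R\I$, which together are the Jacobi equation for $\I$. No Bianchi or Ricci identity, derivative of the curvature, or symplectic form appears. Section \ref{sec3} and the first proof in Section \ref{sec4} contain the whole argument. The complete case takes a few more lines (Theorems \ref{linear} and \ref{exp}).

Several earlier works are close to this one. Rigidity proofs by an ordinary differential equation for the Cartan torsion go back to H. Akbar-Zadeh \cite{AZ}. B. Li and Z. Shen \cite[Section 10]{LS} treat the negatively curved case by means of the $\chi$-curvature, again starting from curvature identities. Garc\'{\i}a, Gomes and Ruggiero \cite{GGR} extend (a) to certain manifolds without conjugate points, and they quote Shen's lemma for this purpose.

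The conservation law (\ref{intro}) is known in another language. It expresses the invariance under the geodesic flow of a $1$-form studied by Foulon and Ruggiero \cite{FR} on surfaces, and by Bucataru, Constantinescu and Cre\c{t}u \cite[Lemma 3.2]{BCC} in all dimensions, in order to construct first integrals. Bucataru and Cre\c{t}u \cite{BC} show that the symplectic dual of this form is a symmetry of the geodesic spray. Shen's lemma can also be extracted from their result; see also \cite{CM}. The principle behind (\ref{intro}), that a first integral yields a linear first integral of the variational equation, is classical and goes back to Poincar\'e. Our contribution is the direct passage from the definition of $\Sc$ to Theorem \ref{main} by calculus along one geodesic.

\section{Preliminaries}\label{sec2}

This section fixes the notation and lists the textbook facts we use. They can be found in \cite{BCS} or \cite{ShL}.

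Let $F=F(x,y)$ be a Finsler metric on a manifold $M$ of dimension $n\geq2$. For $0\neq y\in T_xM$, the positive definite matrix $g_{ij}=\frac12[F^2]_{y^iy^j}$ defines an inner product $\g_y$ on $T_xM$. Let $\rho(x)\,dx^1\cdots dx^n$ be the Busemann--Hausdorff volume form (any other smooth volume form would serve equally well). The {\it distortion} and the {\it mean Cartan torsion} are
\[
\tau=\ln\frac{\sqrt{\det(g_{ij})}}{\rho},\qquad
I_i=\tau_{y^i},\qquad \I_y=g^{ij}I_j\frac{\pa}{\pa x^i}.
\]
Since $\tau$ is homogeneous of degree zero in $y$, we have $\g_y(\I_y,y)=0$.

Geodesics are the curves of constant nonzero speed that satisfy the Euler--Lagrange equations $\frac{d}{dt}F_{y^i}=F_{x^i}$. Each is determined by its initial velocity and depends smoothly on it. The {\it S-curvature} is defined by
\begin{equation}\label{S}
\frac{d}{dt}\,\tau(\sigma,\dot\sigma)=\Sc(\sigma,\dot\sigma)
\qquad\mbox{for every geodesic }\sigma .
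\end{equation}
It is {\it almost constant} if $\Sc=(n+1)cF+\gamma_i(x)y^i$, where $c$ is a constant and $\gamma=\gamma_i\,dx^i$ is a closed $1$-form.

The {\it Riemann curvature} $\R_y$ is a $\g_y$-self-adjoint endomorphism of $T_xM$ with $\R_y(y)=0$. If $v\neq0$ is $\g_y$-orthogonal to $y$, the {\it flag curvature} of $P={\rm span}\{y,v\}$ is
\[
\K(P,y)=\frac{\g_y(\R_yv,v)}{F(y)^2\,\g_y(v,v)} .
\]

Along a geodesic $\sigma$ we write $\la\cdot,\cdot\ra$ for $\g_{\dot\sigma}$, $|\cdot|$ for its norm, $\R$ for $\R_{\dot\sigma}$, and $V'$ for the covariant derivative of a vector field $V$. In coordinates,
\[
(V')^i=\dot V^i+N^i_j(t)V^j,
\]
where the coefficients $N^i_j$ depend only on $\sigma$. We have the product rule
\[
\frac{d}{dt}\la U,V\ra=\la U',V\ra+\la U,V'\ra .
\]
If $\sigma_s$ is a family of geodesics with $\sigma_0=\sigma$, its variation field $V=\pa_s\sigma_s|_{s=0}$ satisfies the {\it Jacobi equation}
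\begin{equation}\label{jacobi}
V''+\R V=0 .
\end{equation}
Finally, put $\I(t)=\I_{\dot\sigma(t)}$. The {\it mean Landsberg curvature} is given by $\J_{\dot\sigma(t)}=\I'(t)$.

As in \cite{Sh}, part (a) uses Deicke's theorem \cite{De}. For completeness we recall the proof due to F. Brickell \cite{Br}.

\begin{lem}[Deicke]\label{deicke}
If $\I_y=0$ for all nonzero $y\in T_xM$, then $g_{ij}(x,y)$ does not depend on $y$.
\end{lem}
{\it Proof}: Write $g=(g_{ij})$ and $\pa_k=\pa/\pa y^k$, and fix $k$. Apply $\pa_k$ to the equation ${\rm tr}(g^{-1}\pa_kg)=2I_k=0$. Since $\pa_k\pa_kg_{ij}=\pa_i\pa_jg_{kk}$, we get
\[
g^{ij}\pa_i\pa_j\,g_{kk}={\rm tr}\Big[\big(g^{-1/2}(\pa_kg)\,g^{-1/2}\big)^2\Big]\geq0 .
\]
The function $g_{kk}$ is homogeneous of degree zero, so it attains a maximum on the connected set $T_xM\setminus\{0\}$. By Hopf's strong maximum principle it is constant. Hence the trace vanishes, and $\pa_kg=0$. \qed

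\section{Finsler metrics with almost constant S-curvature}\label{sec3}

The following statement is Lemma 3.1 of \cite{Sh}. We prove it directly from (\ref{S}).

\begin{lem}\label{key}
If the S-curvature is almost constant, then $\I''+\R\I=0$ along every geodesic $\sigma$.
\end{lem}
{\it Proof}: The claim is local, so we work in a chart. Along $\sigma$ we have $\frac{d}{dt}\Sc_{y^i}=\Sc_{x^i}$. Indeed, $F$ satisfies this equation because $\sigma$ is a geodesic, and $\gamma_jy^j$ satisfies it because $\gamma$ is closed.

Let $\sigma_s$ be a family of geodesics with $\sigma_0=\sigma$ and variation field $V$. Write (\ref{S}) for $\sigma_s$ and differentiate at $s=0$:
\[
\frac{d}{dt}\Big(\tau_{x^i}V^i+I_i\dot V^i\Big)
=\Sc_{x^i}V^i+\Sc_{y^i}\dot V^i
=\frac{d}{dt}\Big(\Sc_{y^i}V^i\Big).
\]
Substituting $\dot V^i=(V')^i-N^i_jV^j$ and collecting the terms in $V$, we find that
\[
\la\I,V'\ra+\la A,V\ra\quad\mbox{is constant in }t,
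\]
where the field $A$, given by $g_{ij}A^j=\tau_{x^i}-I_jN^j_i-\Sc_{y^i}$, does not depend on the family. Differentiate in $t$, using (\ref{jacobi}) and the self-adjointness of $\R$:
\[
\la\I'+A,\,V'\ra+\la A'-\R\I,\,V\ra=0 .
\]
At any given time $t_0$ we can prescribe $V(t_0)$ and $V'(t_0)$ arbitrarily, by choosing the initial data $\sigma_s(t_0)$ and $\dot\sigma_s(t_0)$. Hence $\I'=-A$ and $A'=\R\I$, and so $\I''=-\R\I$. \qed

\section{Proof of Theorem \ref{main}}\label{sec4}

By homogeneity it is enough to consider vectors $y$ with $F(y)=1$. Let $\sigma$ be the geodesic with $\dot\sigma(0)=y$. It is defined on the whole real line because $M$ is compact. Put $u(t)=|\I(t)|^2$. By Lemma \ref{key},
\begin{equation}\label{convex}
\tfrac12u''=|\I'|^2-\la\R\I,\I\ra .
\end{equation}
Since $\K\leq0$, both $|\I'|^2$ and $-\la\R\I,\I\ra$ are nonnegative, so $u$ is convex. It is also bounded, because the unit sphere bundle is compact. Therefore $u$ is constant and both terms vanish. At $t=0$ this says
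\begin{equation}\label{end}
\J_y=0,\qquad \g_y(\R_y\I_y,\I_y)=0 .
\end{equation}
As $\I_y$ is $\g_y$-orthogonal to $y$, this proves (b). If $\K<0$ at a point $x$, then (\ref{end}) forces $\I_y=0$ for all nonzero $y\in T_xM$, and $F$ is Riemannian at $x$ by Lemma \ref{deicke}. This proves (a). \qed

\bigskip

Equation (\ref{convex}) also gives the two noncompact versions, Theorems 4.1 and 4.2 of \cite{Sh}. Here {\it complete} means that every geodesic extends to the whole real line. For $p\in M$ let
\[
{\cal I}_p(r)=\sup\Big\{\sqrt{\g_y(\I_y,\I_y)}\ :\ F(x,y)=1,\ \ \min\big(d(p,x),d(x,p)\big)<r\Big\}.
\]
With $\sigma$ and $u$ as above and $p=\sigma(0)$, we have $\sqrt{u(t)}\leq{\cal I}_p(|t|+1)$.

\begin{thm}\label{linear}
Let $F$ be complete, with $\K\leq0$ and almost constant S-curvature. Suppose that ${\cal I}_p(r)=o(r)$ as $r\to\infty$, for every $p$. Then the conclusions of Theorem \ref{main}(b) hold, and $F$ is Riemannian at each point where $\K<0$.
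\end{thm}
{\it Proof}: The smooth function $\varphi=\sqrt{1+u}$ satisfies $|\varphi'|=|\la\I,\I'\ra|/\varphi\leq|\I'|$. By (\ref{convex}),
\[
\varphi\varphi''=\tfrac12u''-(\varphi')^2\geq0 .
\]
Thus $\varphi$ is convex. It is $o(|t|)$ as $|t|\to\infty$, so it is constant. Then $u$ is constant, and we conclude through (\ref{end}) as before. \qed

\begin{thm}\label{exp}
Let $F$ be complete, with $\K\leq-1$ and almost constant S-curvature. Suppose that ${\cal I}_p(r)=o(e^r)$ as $r\to\infty$, for every $p$. Then $F$ is Riemannian.
\end{thm}
{\it Proof}: Now (\ref{convex}) gives
\begin{equation}\label{strong}
\tfrac12u''\geq|\I'|^2+|\I|^2\geq|u'| .
\end{equation}
In particular $e^{-2t}u'$ is nondecreasing. If $u'(t_0)>0$, then $u'(t)\geq u'(t_0)e^{2(t-t_0)}$ for $t\geq t_0$. After integration this contradicts $u=o(e^{2|t|})$. The same reasoning applied to the function $u(-t)$ excludes $u'(t_0)<0$. So $u$ is constant, and (\ref{strong}) gives $\I=0$. Lemma \ref{deicke} completes the proof. \qed

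\section{An Example}

Lemma \ref{key} says that $\I$ is the variation field of a family of geodesics. For Z.~I. Szab\'o's product metrics \cite{Sz} this family can be written down.

Let $(M_1,\alpha_1)$ and $(M_2,\alpha_2)$ be compact Riemannian manifolds of nonpositive curvature, and let $F=\sqrt{f(\alpha_1^2,\alpha_2^2)}$ be a Finsler metric on $M_1\times M_2$. By \cite[Section 5]{Sh}, the geodesics of $F$ are the pairs $(\sigma_1,\sigma_2)$ of geodesics of the factors, and $F$ has $\Sc=0$ and $\K\leq0$.

In orthonormal frames of the factors, $F$ is the same norm at every point, and this norm is invariant under the orthogonal group of each factor. For $y=y_1\oplus y_2$, the vector $\I_y$ is fixed by all such symmetries that fix $y$. Hence $\I_y=ay_1\oplus by_2$, where $a$ and $b$ can be chosen to depend only on $\alpha_1(y_1)$ and $\alpha_2(y_2)$. These lengths are constant along a geodesic. Therefore $\I$ is the variation field of
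\[
(s,t)\longmapsto\big(\sigma_1(t+as),\ \sigma_2(t+bs)\big).
\]
When $\I_y\neq0$, this family sweeps out the flat $\sigma_1\times\sigma_2$, whose tangent plane is the flag $P$ of Theorem \ref{main}(b).

\end{document}
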